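\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\BR}{\mathbb{B}^{\mathrm R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\del}{\partial}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Superconformal topological recursion in closed form}
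\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the super loop equations of Aghaei, Kramer, Orantin and Osuga on every super spectral curve and for every choice of holomorphic blobs. Algebraically, the solution is a finite sum over graphs whose weights are explicit in terms of intersection numbers on moduli spaces of stable curves. Geometrically, it is given by a residue formula which is recursive in $2g-2+n$ alone. This removes both the simplicity hypothesis and the secondary recursion in odd parameters from the original formalism. We also single out a canonical solution and define its free energies. For this solution we prove the dilaton equation and the variational formula for deformations of $\omega_{0,1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to determine all solutions of the \emph{super loop equations} of \cite{AKOO25}. These equations constrain a sequence of multidifferentials $\omega_{g,n}$ near the Ramond punctures of a super Riemann surface, over a base which may carry odd and nilpotent parameters.

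\subsection{Motivation and backgrounds}

Ordinary topological recursion \cite{EO07} solves loop equations by a residue formula, recursively in $2g-2+n$. Its output is also a sum over graphs with Kontsevich--Witten and Br\'ezin--Gross--Witten vertices \cite{KO10,Eyn14,DOSS14,CN19}, and it obeys a variational formula and a dilaton equation. The remaining solutions of the loop equations are parametrised by their holomorphic parts, called \emph{blobs} \cite{BS17,BBD26}.

A supersymmetric version without odd parameters was built from super Airy structures in \cite{BCHORS20,BO21}. Aghaei, Kramer, Orantin and Osuga \cite{AKOO25} placed it on super Riemann surfaces over a non-reduced base, where $\omega_{0,1}$ may have poles with nilpotent coefficients. Their recursion formula \cite[Theorem~6.5]{AKOO25} has three limitations.
\begin{itemize}
\item The curve must be \emph{simple}, which excludes certain nilpotent terms in $\omega_{0,1}$. A uniform treatment of the other curves is left open in \cite[Remark~6.7]{AKOO25}.
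\item The unknown $\omega_{g,n}$ occurs on both sides, so each step needs a second recursion in the odd parameters.
\item Existence of a solution is a hypothesis. It is established there only for blobs made of zero modes.
\end{itemize}
The dilaton equation, the variational formula and the definition of free energies are listed as open in \cite[Section~1.3]{AKOO25}.

Since then, Borot, Bouchard and Datta \cite{BBD26} have developed the theory of partial Airy ideals and applied it to blobs on ordinary spectral curves. Hadasz and Hontarenko \cite{HH26} have rewritten the super Virasoro constraints in Miwa variables, with a view to a super Kontsevich model. To our knowledge, the points above have remained open.

\subsection{Main results}

Super spectral curves are understood as in \cite[Definition~5.2]{AKOO25}, and they are never assumed to be simple. Our first result (Theorem~\ref{thm:STR}) lifts all three limitations.

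\begin{theorem}\label{intro1}
On any super spectral curve, the super loop equations have exactly one solution with prescribed holomorphic blobs. It is computed by a residue formula, with an explicit kernel independent of $(g,n)$, whose right-hand side contains only correlators of smaller $2g-2+n$.
\end{theorem}

The kernel inverts the linearised loop equation and then projects with $\omega_{0,2}$, instead of with the fundamental bidifferential $\B$. Existence comes from our second result (Theorems~\ref{thm:vertex}, \ref{thm:graph} and~\ref{thm:STR}), which solves the recursion.

\begin{theorem}\label{intro2}
For every solution, each $\omega_{g,n}$ is a finite sum over bipartite graphs. White vertices carry holomorphic multidifferentials, which freely parametrise the solutions. Black vertices of genus $g$ carry derivatives of
\[
2^g\big(1+\tfrac12D_+D_-\big)\mc F_g .
\]
Here $\mc F_g$ generates the integrals of $\psi$-classes over $\overline{\mc M}_{g,n}$, with or without Norbury's class $\Theta_{g,n}$, and $D_\pm$ are explicit odd vector fields.
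\end{theorem}

Two ideas behind this theorem are due to others. Bipartite graphs were used for ordinary loop equations by Borot and Shadrin \cite{BS17}. In the Kontsevich--Witten case, the expression for the black vertex was found by Becker and Becker \cite{BB93}. We give a proof of it which also covers the $\Theta$-class.

Keeping only the white vertex defined by $\B$ gives a \emph{canonical solution}. Our third result (Theorem~\ref{thm:var} and Corollary~\ref{cor:dilaton}) concerns its deformations.

\begin{theorem}\label{intro3}
For the canonical solution and fixed $\B$, the relation $\delta\omega_{0,1}=\int_\gamma\omega_{0,2}$ implies $\delta\omega_{g,n}=\int_\gamma\omega_{g,n+1}$. This holds for all $n\geq1$, and for the free energies $\omega_{g,0}$ with $g\geq2$. The dilaton equation is a special case.
\end{theorem}

In \cite{AKOO25} this was checked for $\omega_{0,2}$ on the super Airy curve. The choice of solution matters: the formula fails in general if all blobs are set to zero (Remark~\ref{rem:fail}).

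\subsection{Future directions}

As in \cite{AKOO25}, all ramification has order two. We do not determine how $\B$ varies in a family of compact super Riemann surfaces; this would require a super Rauch formula. Finally, our intersection numbers live on $\overline{\mc M}_{g,n}$, and an interpretation on moduli spaces of super Riemann surfaces is still missing.

\subsection{Outline}

Section~\ref{sec:SLE} recalls the super loop equations and studies their linearisation. Section~\ref{sec:Vir} solves the super Virasoro constraints at one puncture, and Section~\ref{sec:graph} assembles the local solutions. The recursion is proved in Section~\ref{sec:STR} and the variational formula in Section~\ref{sec:var}. Section~\ref{sec:ex} contains examples.

\subsubsection*{Notation}
\begin{itemize}
\item The base $R$ is a supercommutative $\C$-algebra whose ideal $N$ of nilpotent elements satisfies $N^M=0$ for some $M$. This includes the rings of \cite{AKOO25} and their localisations. Congruences of series modulo $N^m$ are meant coefficientwise.
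\item Derivatives act from the left. Multilinear formulae are written for even arguments; the general case follows by adjoining odd constants. Differentials in other variables are treated as scalars.
\item We put $h=\hslash^2$, $\dot f=z\del_zf$ and $[n]=\{1,\dots,n\}$. As an argument of a differential, $z$ stands for $(z\,|\,\theta)$.
\end{itemize}

\section{Super loop equations}\label{sec:SLE}

The loop equations only see formal neighbourhoods of the Ramond punctures. We recall them from \cite{AKOO25} in local coordinates.

\subsection{Differential forms}

Let $\Sigma$ be a disjoint union of formal super discs over $R$, labelled by $a\in[r]$. Each has Ramond coordinates $(z\,|\,\theta)$, in which $[dz]=[d\theta]\theta z$ and the deck transformation is $\sigma(z\,|\,\theta)=(-z\,|-\theta)$. We omit $a$ when possible. Let $V$ be the module of residueless meromorphic forms on $\Sigma$. On each disc they read
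\[
\alpha=[d\theta]\big(f(z)+\theta b(z)\big)=\sum_{k\neq0}\xi_kb_k+\sum_k\eta_kf_k,
\qquad \xi_k=[dz]z^{k-1},\quad \eta_k=[d\theta]z^k ,
\]
with $f,b\in R(\!(z)\!)$. The submodule $V^\hol$ consists of forms without negative modes, and $(e_i)_{i\in I}$ lists its monomials $\xi_{a,k}$ ($k>0$) and $\eta_{a,k}$ ($k\geq0$). Elements of $V^{\otimes n}$ are formal series with poles of bounded order. We write $\alpha=\alpha_++\alpha_-$ with $\sigma^*\alpha_\pm=\pm\alpha_\pm$. In $\alpha_-$, the series $b$ is odd in $z$ and $f$ is even in $z$.

Up to overall signs, the super Givental pairing and the quadratic Casimir operators of \cite{AKOO25} are
\begin{align}
\langle\alpha,\alpha'\rangle&=\sum_a\Res_{z_a=0}\Big(\int^z\alpha\Big)\alpha'(z)
=\sum_a\Big(\sum_{k\ne0}\frac{b_kb'_{-k}}k+\sum_kf_kf'_{-k}\Big),\label{pairing}\\
\mc C(\alpha\otimes\alpha')&=[d\theta]^3\big(bf'+\theta(bb'+\dot ff')\big),\\
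\mc C^\sigma(\alpha\otimes\alpha')&=\tfrac12\mc C(\alpha\otimes\sigma^*\alpha'+\sigma^*\alpha\otimes\alpha')
=\mc C(\alpha_+\otimes\alpha'_+)-\mc C(\alpha_-\otimes\alpha'_-).
\end{align}
Here primes label the second form. The values of $\mc C^\sigma$ are $\sigma$-invariant, that is, of the form $[d\theta]^3(c_1+\theta c_0)$ with $c_1$ odd and $c_0$ even in $z$. We call such an expression $O(z^s)$ if $c_0$ and $c_1$ are. If $\alpha_+$ and $\alpha'_+$ are holomorphic, then
\begin{equation}\label{plusplus}
\mc C(\alpha_+\otimes\alpha'_++\alpha'_+\otimes\alpha_+)=O(z^3),
\end{equation}
because the only possible lower term is $\theta z^2(f_1f_1'+f_1'f_1)=0$.

The standard bidifferential vanishes between different discs, and on each disc it is
\begin{equation}\label{BR}
\begin{split}
\BR(z,w)&=\frac{[dz][dw]}{(z-w)^2}-[d\theta_z][d\theta_w]\frac{z+w}{2(z-w)}\\
&=\tfrac12\eta_0(z)\eta_0(w)+\sum_{k>0}\big(k\,\xi_k(z)\xi_{-k}(w)+\eta_k(z)\eta_{-k}(w)\big).
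\end{split}
\end{equation}
Whenever we expand it, the first argument is the small one. The closed expression gives $\mc C^\sigma(\BR)=-\frac12[d\theta]^3\theta$.

\subsection{Super spectral curves}

\begin{definition}
A \emph{super spectral curve} consists of $\Sigma$, integers $s_a\in\{1,3\}$, and the following even data:
\begin{enumerate}
\item a form $\omega_{0,1}\in V$ such that, on each disc, the coefficient of $\xi_s$ is invertible, $(\omega_{0,1})_+$ is holomorphic, and $\mc C^\sigma(\omega_{0,1}\otimes\omega_{0,1})=O(z^s)$;
\item a symmetric bidifferential $\B$ such that $\B-\BR$ is holomorphic.
\end{enumerate}
\end{definition}

Write $(\omega_{0,1})_-=[d\theta](\lambda+\theta y)$ with $y=\sum_kt_kz^k$. By \eqref{plusplus} we have $y^2=O(z^s)$ over the reduced ring $R/N$. Hence
\begin{equation}\label{nilp}
t_k\in N\qquad\text{for }k<s .
\end{equation}

\begin{definition}
Consider even symmetric multidifferentials $\omega_{g,n}$, for integers $g\geq0$ and $n\geq1$, starting with the given $\omega_{0,1}$. Assume that $\omega_{0,2}-\BR\in V^{\otimes2}$ and that $\omega_{g,n}\in V^{\otimes n}$ otherwise. They solve the \emph{super loop equations} if, for all $g,n\geq0$ and on each disc, the form $\omega_{g,n+1}(\cdot,z_{[n]})_+$ is holomorphic and
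\begin{equation}\label{QLE}
\mc C^\sigma\Big(\omega_{g-1,n+2}(\cdot,\cdot,z_{[n]})+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=[n]}}\omega_{g_1,|I_1|+1}(\cdot,z_{I_1})\otimes\omega_{g_2,|I_2|+1}(\cdot,z_{I_2})\Big)=O(z^s).
\end{equation}
\end{definition}

These are the equations of \cite[Theorem~5.9]{AKOO25}. They do not involve $\B$, whose role is to select a solution. Expand
\[
\B(z,w)=\sum_{i\in I}e_i(z)\zeta_i(w),
\]
let $V_\B$ be the span of the $\zeta_i$, and let $\frac12\nu_a(w)$ be the coefficient of $\eta_{a,0}(z)$. The \emph{zero mode} $\nu_a$ is denoted $d\eta_{a,0}$ in \cite[Section~5]{AKOO25}.

We call $\B$ \emph{normalised} if $\B-\BR$ has no term $\eta_{a,0}\otimes\eta_{b,0}$. The polarisations of \cite{AKOO25} are normalised; terms of this kind are counted there as blobs. For normalised $\B$, the form $\nu_a-\eta_{a,0}$ has only positive modes. Let $V^-$ be spanned by the coefficients of the $e_i(z)$ in $\B(z,w)-\frac12\sum_a\nu_a(z)\nu_a(w)$. The non-zero coefficients have principal parts $k\xi_{a,-k}$ and $\eta_{a,-k}$ with $k>0$, so
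\[
V=V^-\oplus V^\hol,\qquad V_\B=V^-\oplus\operatorname{Span}(\nu_a).
\]
Let $\mc H\colon V\to V^\hol$ be the projection along $V^-$. The \emph{blobs} of a solution are
\[
\psi_{0,2}=\mc H^{\otimes2}(\omega_{0,2}-\B),\qquad \psi_{g,n}=\mc H^{\otimes n}\omega_{g,n}\quad(2g-2+n>0).
\]
They form a \emph{holomorphic family}, by which we mean a family of even symmetric elements of $(V^\hol)^{\otimes n}$ indexed by $(g,n)$ with $n\geq1$ and $2g-2+n\geq0$.

\subsection{Linearised loop equations}

For anti-invariant $\alpha=[d\theta](f+\theta b)$, set on each disc
\[
\mc G\alpha=\mc C\big((\omega_{0,1})_-\otimes\alpha+\alpha\otimes(\omega_{0,1})_-\big)
=[d\theta]^3\big(yf+\lambda b+\theta(2yb+\dot\lambda f+\dot f\lambda)\big).
\]
The linearised loop equations define the submodule
\[
T=\{\alpha\in V\mid \alpha_+\text{ is holomorphic and }\mc G\alpha_-=O(z^s)\text{ on each disc}\}.
\]

\begin{lemma}\label{lem:lin}
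\begin{enumerate}
\item The operator $\mc G$ is a bijection from anti-invariant forms to invariant cubic differentials. The preimage of $[d\theta]^3(c_1+\theta c_0)$ is given by
\begin{equation}\label{Ginv}
u=\frac{c_1}y,\qquad b=\frac{c_0-\dot\lambda u+\lambda\dot u}{2(y+\lambda\dot\lambda/y)},\qquad f=u-\frac{\lambda b}y .
\end{equation}
\item For normalised $\B$, we have $V^-\cap T=0$.
\item The form $\omega_{0,1}$ of a super spectral curve is determined by its non-negative modes.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{nilp}, $y\equiv z^sy_0$ modulo $N$ for a unit $y_0$ of $R[\![z]\!]$. Thus $y$ and $y+\lambda\dot\lambda/y$ are units of $R(\!(z)\!)$.

(1) The equation $yf+\lambda b=c_1$ is equivalent to $f=u-\lambda b/y$. Since $\lambda^2=0$, it implies $\dot\lambda f+\dot f\lambda=\dot\lambda u-\lambda\dot u+2\lambda\dot\lambda b/y$. Solving the remaining equation for $b$ gives \eqref{Ginv}, and $b,f$ have the required parities in $z$.

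(2) Let $\alpha\in V^-\cap T$ and suppose $\alpha\equiv0$ modulo $N^m$. Then $\mc G\alpha_-\equiv[d\theta]^3z^sy_0(f+2\theta b)$ modulo $N^{m+1}$, where $f,b$ are the components of $\alpha_-$. So the principal part of $\alpha$ vanishes modulo $N^{m+1}$. An element of $V^-$ depends linearly on its principal part, hence $\alpha\equiv0$ modulo $N^{m+1}$. By induction $\alpha=0$.

(3) Let $\omega,\omega'$ be two such forms with the same non-negative modes. Define $\mc G$ and $T$ using $\frac12(\omega+\omega')$. Then
\[
\mc G(\omega_--\omega'_-)=\mc C(\omega_-\otimes\omega_-)-\mc C(\omega'_-\otimes\omega'_-)=O(z^s),
\]
so $\omega-\omega'\in T$. This difference also lies in the module $V^-$ defined by $\BR$. The proof of (2) used only $y\equiv z^sy_0$, so it applies and gives $\omega=\omega'$.
\end{proof}

\section{Super Virasoro constraints}\label{sec:Vir}

In this section we solve the constraints at one puncture by a universal function. Every super spectral curve then turns out to be a point of its domain.

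\subsection{Ordinary Virasoro constraints}

Fix $s\in\{1,3\}$. Put $\Omega_{g,n}=1$ if $s=3$. If $s=1$, let $\Omega_{g,n}$ be Norbury's class $\Theta_{g,n}$ \cite{Nor23}, of complex degree $2g-2+n$. Define
\[
\mc F=\sum_g\epsilon^{2g-2}\mc F_g,\qquad
\mc F_g=\sum_n\frac1{n!}\sum_{d_1,\dots,d_n}\int_{\overline{\mc M}_{g,n}}\Omega_{g,n}\prod_{j=1}^n\psi_j^{d_j}T_{d_j},
\]
and change variables by $T_d=\delta_{2d+1,s}-(2d-1)!!\,p_{2d+1}$. With sums over odd $k>0$, write
\[
p(z)=\sum_kp_kz^k,\qquad \del(z)=\sum_kkz^{-k}\del_{p_k}.
\]
By \cite{Kon92} and \cite{CGG25}, $e^{\mc F}$ is the Kontsevich--Witten or the Br\'ezin--Gross--Witten tau function of the KdV hierarchy. We use three known facts.

\smallskip
\noindent\textbf{(K1)} By the dilaton equation, $\mc F_g$ is homogeneous of degree $2-2g$ in the $p_k$, apart from a multiple of $\log p_s$ in $\mc F_1$. Apart from this logarithm, the dimension constraint then places $\mc F_g$ in
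\[
\C[p_3^{\pm1},p_5,\dots][\![p_1]\!]\quad(s=3),\qquad \C[p_1^{\pm1},p_3,\dots]\quad(s=1).
\]
It also shows that $p_1^3$ divides $\mc F_0$ if $s=3$, and that $\mc F_0=0$ if $s=1$.

\smallskip
\noindent\textbf{(K2)} The Virasoro constraints \cite{DVV91,GN92} read
\[
\big(p(z)+\epsilon^2\del(z)\mc F\big)^2+\epsilon^4\del(z)^2\mc F+\tfrac14\epsilon^2=O(z^{s+1}).
\]

\noindent\textbf{(K3)} There is a traceless $2\times2$ matrix $\mc M(z)$ over $\C[\![T_0,T_1,\dots,\epsilon]\!](\!(z^{-2})\!)$, with $\tr\mc M(z)^2=2z^2$, such that
\begin{align*}
\epsilon^2\del(z)\del(w)\mc F&=zw\,\frac{\tr\big(\mc M(z)\mc M(w)\big)-z^2-w^2}{(z^2-w^2)^2},\\
\epsilon^3\del(z)\del(w_1)\del(w_2)\mc F&=zw_1w_2\,\frac{\tr\big(\mc M(z)[\mc M(w_1),\mc M(w_2)]\big)}{(w_1^2-z^2)(w_2^2-w_1^2)(z^2-w_2^2)} .
\end{align*}
This is the matrix resolvent formula of \cite{BDY16}, valid for any KdV tau function; see \cite[Proposition~1 and Corollary~1]{DYZ21}. The parameter $\epsilon$ is restored by rescaling the times.

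\subsection{Solution of the super Virasoro constraints}

Adjoin odd variables $q_0,q_2,q_4,\dots$, and set, with sums over even $k$,
\[
q(z)=\sum_{k\geq0}q_kz^k,\qquad \del^F(z)=\tfrac12\del_{q_0}+\sum_{k>0}z^{-k}\del_{q_k}.
\]
The fields $\mathsf b=p(z)+h\del(z)$ and $\mathsf f=q(z)+h\del^F(z)$ define
\[
G(z)=\sum_{m\text{ odd}}G_mz^{-m}=\mathsf b\mathsf f,\qquad
L(z)=\sum_{m\text{ even}}L_mz^{-m}=\tfrac12{:}\mathsf b^2+\dot{\mathsf f}\mathsf f{:}+\tfrac h4 ,
\]
where normal ordering moves derivatives to the right. This is the twisted module of the $\mc N=1$ super Virasoro algebra used in \cite{BCHORS20,AKOO25}. In particular,
\begin{equation}\label{GG}
G_mG_n+G_nG_m=2hL_{m+n}+\tfrac14h^2(m^2-1)\delta_{m+n,0}.
\end{equation}
With sums over odd $k$, introduce the odd vector fields
\[
D_+=\sum_{k\geq1}kq_{k+1}\del_{p_k},\qquad D_-=2q_0\del_{p_1}+\sum_{k\geq3}kq_{k-1}\del_{p_k},
\]
and put
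\begin{equation}\label{defF}
F=\sum_gh^{g-1}F_g,\qquad F_g=2^g\big(1+\tfrac12D_+D_-\big)\mc F_g .
\end{equation}
Let $\mc A$ be the ring in (K1) with the $q_k$ added to its polynomial generators. After conjugation by $e^F$, the modes $G_m$ and $L_m$ act on $\mc A[\![h]\!]$.

\begin{theorem}\label{thm:vertex}
For $s\in\{1,3\}$, we have $G(z)e^F=O(z^s)$ and $L(z)e^F=O(z^s)$.
\end{theorem}

\begin{proof}
Set $\epsilon^2=2h$. Then $F=W+U$ with $W=2\mc F$ and $U=\frac12D_+D_-W$. Define
\[
Y(z)=p(z)+h\del(z)W,\qquad \Lambda(z)=q(z)+h\del^F(z)U .
\]
Now (K2) says that
\begin{equation}\label{Q}
Q(z)\coloneqq Y(z)^2+2h^2\del(z)^2W+\tfrac h2=O(z^{s+1}).
\end{equation}
Let $\mu(z,w)=(z^2-w^2)/(2zw)$. The anticommutator of $\del^F(z)$ and $D_\pm$ is $z^{\mp1}\del(z)$, so
\begin{equation}\label{FF}
\del^F(z)\del^F(w)U=\mu(z,w)\,\del(z)\del(w)W .
\end{equation}
We also have $\mu(w,z)\sum_{k\text{ odd}}k(z/w)^k=\frac12+\sum_{k\text{ even}}(z/w)^k$, with sums over $k>0$. Together these give
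\begin{equation}\label{FL}
\del^F(w)\Lambda(z)=\mu(w,z)\,\del(w)Y(z).
\end{equation}
The series $e^{-F}G(z)e^F$ is the sum of a part linear in $q$ and a part cubic in $q$, namely
\[
E_1=Y(z)\Lambda(z)+h\del(z)\Lambda(z),\qquad E_3=h\big(\del(z)U\big)\Lambda(z).
\]
We extract their coefficients by applying $\del^F$.

For the linear part, \eqref{FL} gives
\[
\del^F(w)E_1=\mu(w,z)\big(Y(z)\del(w)Y(z)+h^2\del(w)\del(z)^2W\big)=\tfrac12\mu(w,z)\,\del(w)Q(z).
\]
This is $O(z^s)$ by \eqref{Q}, because $\mu$ has a simple pole at $z=0$.

For the cubic part, \eqref{FF} and \eqref{FL} give a sum over cyclic permutations of $w_1,w_2,w_3$:
\begin{equation}\label{cubic}
\del^F(w_1)\del^F(w_2)\del^F(w_3)E_3=\sum_{\rm cyc}\mu(w_1,w_2)\,h\del(z)\del(w_1)\del(w_2)W\cdot\mu(w_3,z)\,\del(w_3)Y(z).
\end{equation}
We compute with iterated Laurent series in the $w_j^{-1}$ whose coefficients are Laurent series in $z^{-1}$. In this ring $(w_j^2-z^2)^{-1}$ is expanded in non-negative powers of $z$. Write $\mc M=\mc M(z)$ and $\mc M_j=\mc M(w_j)$. Since $\del(w)p(z)=zw(z^2+w^2)/(z^2-w^2)^2$, (K3) turns the two factors in \eqref{cubic} into
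\[
\frac{z\tr(\mc M[\mc M_1,\mc M_2])}{2\epsilon(w_1^2-z^2)(w_2^2-z^2)}\qquad\text{and}\qquad\frac{\tr(\mc M\mc M_3)}{2(w_3^2-z^2)} .
\]
The form $\tr(A[B,C])$ is alternating on the three-dimensional space $\mathfrak{sl}_2$. Cramer's rule therefore gives
\[
\sum_{\rm cyc}\tr(\mc M[\mc M_1,\mc M_2])\,\mc M_3=\tr(\mc M_1[\mc M_2,\mc M_3])\,\mc M .
\]
Pairing with $\mc M$ and using $\tr\mc M^2=2z^2$, we find that \eqref{cubic} equals
\[
\frac{z^3\tr(\mc M_1[\mc M_2,\mc M_3])}{2\epsilon\prod_{j=1}^3(w_j^2-z^2)}=O(z^3).
\]
Thus $G_me^F=0$ for all $m\geq2-s$.

If $s=3$, relation \eqref{GG} with first index $-1$ gives $L_me^F=0$ for $m\geq-2$, as required. If $s=1$, the relation with first index $1$ gives $L_me^F=0$ for $m\geq2$. It remains to treat $L_0=h(\mc E+\frac14)$, where $\mc E=\sum kp_k\del_{p_k}+\sum kq_k\del_{q_k}$. The constant term of \eqref{Q} gives $\mc EW=-\frac14$. Since $[\mc E,D_\pm]=\pm D_\pm$, we get $\mc EU=0$, and so $L_0e^F=0$.
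\end{proof}

\begin{remark}
For $s=3$, formula \eqref{defF} is that of \cite{BB93}, up to normalisation. Analogues for supereigenvalue models are in \cite{McA93,AP97,BO18}, and the factor $2^g$ in the purely bosonic part was observed in \cite{BCHORS20,BO21}. We have not found the full statement for $s=1$ in the literature.
\end{remark}

\subsection{Expansion around a super spectral curve}

We return to $r$ discs. Let $x^i$ be the coordinates on $V^\hol$ dual to the $e_i$. We denote them by $p_{a,k}$ for $\xi_{a,k}$ and by $q_{a,k}$ for $\eta_{a,k}$. From now on $F_g$ is the sum over $a$ of the functions \eqref{defF} of type $s_a$. It does not depend on the $\sigma$-invariant modes. For even $u=\sum e_iu^i$, write $\del_u=\sum u^i\del_{x^i}$, and put
\[
X(z)=\sum_ie_i(z)x^i,\qquad \nabla(z)=\del_{\BR(\cdot,z)} .
\]
By \eqref{BR}, the anti-invariant part of $X+h\nabla$ is $[d\theta](\mathsf f+\theta\mathsf b)$.

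Call an even $v\in V^\hol$ \emph{admissible} if each $p_{a,s_a}(v)$ is invertible and $p_{a,1}(v)\in N$ whenever $s_a=3$. Elements of $\mc A$ have Taylor expansions at any admissible point.

\begin{proposition}\label{prop:base}
The map $v\mapsto v+\nabla F_0(v)$ is a bijection from admissible points to the forms $\omega_{0,1}$ of super spectral curves with the given $s_a$.
\end{proposition}

\begin{proof}
By (K1), $\nabla F_0(v)$ is a finite, anti-invariant sum of non-positive modes. The order $h^0$ of Theorem~\ref{thm:vertex}, with \eqref{plusplus}, shows that $v+\nabla F_0(v)$ defines a super spectral curve.

Conversely, let $\omega_{0,1}$ be given. The positive modes of $v$ must be those of $\omega_{0,1}$, which makes $v$ admissible by \eqref{nilp}. The coefficient of $\eta_{a,0}$ in $\omega_{0,1}$ must equal $q_{a,0}+\frac12\del_{q_{a,0}}F_0$. The second summand involves no $q_{b,0}$, so this determines $q_{a,0}(v)$. Now $\omega_{0,1}$ and $v+\nabla F_0(v)$ have the same non-negative modes, and they coincide by Lemma~\ref{lem:lin}(3).
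\end{proof}

Given a curve, let $v$ be its admissible point and define
\[
F_{g,n}(u_1,\dots,u_n)=\del_{u_1}\cdots\del_{u_n}F_g(v),\qquad u_j\in V^\hol,
\]
for $n\geq1$ or $g\geq2$. Two properties follow from (K1) and $N^M=0$. First, $F_{g,n}$ depends on only finitely many Taylor coefficients of its arguments. Second, $F_{0,2}$ has coefficients in $N$, because every monomial of $F_0$ has degree at least three in the variables $p_{a,1}$ (with $s_a=3$) and $q_{a,k}$.

\section{From super Virasoro constraints to super loop equations}\label{sec:graph}

\subsection{Graph sums}

A \emph{graph of type $(g,n)$} is a connected bipartite graph with black and white vertices and $n$ labelled leaves. Each vertex has a genus $g'\geq0$ and a valency $n'\geq1$, and its \emph{level} $2g'-2+n'$ is non-negative. The genera and the first Betti number add up to $g$, so the levels add up to $2g-2+n$.

Let $\beta=(\beta_{g,n})$ be a holomorphic family. The weight $w_\beta(\Gamma)$ of a graph is the following contraction.
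\begin{itemize}
\item A white vertex carries $\beta_{g',n'}$, and a black vertex carries $F_{g',n'}$.
\item An edge inserts one tensor factor of its white end into its black end.
\item If the $j$-th leaf is on a white vertex, it evaluates the corresponding factor at $z_j$. If it is on a black vertex, it inserts $\BR(\cdot,z_j)$.
\end{itemize}
Put $\omega^\beta_{0,1}=\omega_{0,1}$, and otherwise
\begin{equation}\label{graphsum}
\omega^\beta_{g,n}=\delta_{g,0}\delta_{n,2}\,\BR+\sum_{\Gamma\text{ of type }(g,n)}\frac{w_\beta(\Gamma)}{|\Aut\Gamma|}.
\end{equation}
This sum is finite. Indeed, a graph of non-zero weight has fewer than $M$ black vertices of level zero and at most $2g-2+n$ other black vertices. Valencies are bounded, and every white vertex has a black neighbour unless it is the only vertex.

\begin{theorem}\label{thm:graph}
For every holomorphic family $\beta$, the $\omega^\beta_{g,n}$ solve the super loop equations.
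\end{theorem}

\begin{proof}
Set $\deg x^i=1$ and $\deg h=2$. Let $\mc V$ be the module of series $\sum_{d\geq d_0}m_d$, where $m_d\in R[x,h^{\pm1}]$ is homogeneous of degree $d$. Define
\[
Z=\exp\Big(\sum_{n\geq1,\ 2g-2+n\geq0}\frac{h^{g-1}}{n!}F_{g,n}(X,\dots,X)\Big),\qquad J=\omega_{0,1}+X+h\nabla .
\]
We have $Z\in\mc V$ because $F_{0,2}$ is nilpotent. The modes of $J$ act on $\mc V$, and $J(w)J(z)={:}J(w)J(z){:}+h\BR(z,w)$. Consider the operator
\[
\mc O=\mc C^\sigma\big({:}J\otimes J{:}+h\BR\big)={:}\mc C(J_+\otimes J_+){:}-[d\theta]^3(G+2\theta L),
\]
where $G$ and $L$ are now built from the components of $J_-$. By Proposition~\ref{prop:base},
\[
Z^{-1}JZ=(v+X)+h\nabla+h(\nabla F)(v+X).
\]
This is $e^{-F}(X+h\nabla)e^F$ translated by $v$. Moreover, $Z$ does not depend on the invariant modes. Theorem~\ref{thm:vertex} and \eqref{plusplus} therefore show that
\begin{equation}\label{constraints}
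J_+(z)Z\text{ is holomorphic},\qquad \mc O(z)Z=O(z^s).
\end{equation}

Replacing each tensor factor $u$ of $\beta_{g,n}$ by $\del_u$ gives a differential operator $\del_{\beta_{g,n}}$ with constant coefficients. Let $\hat\beta=\sum h^{g-1+n}\del_{\beta_{g,n}}/n!$. Its $(g,n)$ term has degree $2g-2+n$, and the term of degree zero is locally nilpotent. So $e^{\hat\beta}$ acts on $\mc V$. For an operator $A$, put
\[
\mathbb E[A]=\frac{(e^{\hat\beta}AZ)|_{x=0}}{(e^{\hat\beta}Z)|_{x=0}} .
\]
The denominator lies in $1+N+hR[\![h]\!]$, so it is invertible.

We apply Wick's theorem to $\mathbb E[J(z_1)\cdots J(z_n)]$. Each $J$ does one of four things:
\begin{itemize}
\item it contributes $\omega_{0,1}$;
\item it contracts with another $J$ to give $h\BR$;
\item its part $h\nabla$ acts on $Z$, giving a leaf on a black vertex;
\item its part $X$ is differentiated by $\hat\beta$, giving a leaf on a white vertex.
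\end{itemize}
The remaining derivatives in $e^{\hat\beta}$ act on $Z$ and form the edges. The denominator cancels the components without leaves. A connected graph with $E$ edges carries $h$ to the power $\sum(g'-1)+E+n=g-1+n$. Hence the connected part of $\mathbb E[J(z_1)\cdots J(z_n)]$ is $\sum_gh^{g-1+n}\omega^\beta_{g,n}$.

Now consider $\mathbb E[J(z_1)\cdots J(z_n)\mc O(z)]$, counting $\mc O$ as one insertion. In its connected part, each $z_j$ is connected to at least one of the two currents in $\mc O$. So the coefficient of $h^{g+n}$ in the connected part is the left-hand side of \eqref{QLE}. On the other hand, the connected part is a combination of the moments $\mathbb E[\prod_{j\in I_1}J(z_j)\,\mc O(z)]$, for $I_1\subseteq[n]$, with coefficients independent of $z$. These moments are $O(z^s)$ by \eqref{constraints}, which proves \eqref{QLE}. The same argument with $J_+$ in place of $\mc O$ proves the linear equations.
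\end{proof}

\begin{proposition}\label{prop:blobs}
Let $\B$ be normalised. For every holomorphic family $\psi$, there is exactly one $\beta$ such that $\omega^\beta$ has blobs $\psi$.
\end{proposition}

\begin{proof}
Let $\beta_\chi$ collect the $\beta_{g,n}$ of level $\chi$. We determine it by induction on $\chi$. Suppose a graph of total level $\chi$ has a white vertex of level $\chi$. Then either this is its only vertex, or it has a black neighbour of level zero, which carries $F_{0,2}$. The condition on the blobs of level $\chi$ therefore reads
\[
\beta_\chi+A(\beta_\chi)=\psi_\chi+(\text{known terms}),
\]
where $A$ is a finite sum of multilinear expressions with coefficients in $N$. If two arguments agree modulo $N^m$, their images under $A$ agree modulo $N^{m+1}$. As $N^M=0$, iteration yields exactly one solution.
\end{proof}

\subsection{The canonical solution}

\begin{definition}
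The \emph{canonical solution} $\omega^\can$ of a super spectral curve is $\omega^\beta$ for $\beta_{0,2}=\B-\BR$ and all other $\beta_{g,n}=0$.
\end{definition}

Here $\B$ need not be normalised. Erasing the bivalent white vertices turns \eqref{graphsum} into a sum over connected graphs with black vertices only, to which $\B$ is added when $(g,n)=(0,2)$. The weights are
\begin{equation}\label{rules}
\text{vertex: }F_{g',n'},\qquad \text{edge: }\B-\BR,\qquad j\text{-th leaf: }\B(\cdot,z_j).
\end{equation}
If $\B$ comes from a compact super Riemann surface, the leaves are globally defined, and hence so are the $\omega^\can_{g,n}$ with $2g-2+n\geq0$. For $g\geq2$, we define the \emph{free energy} $\omega^\can_{g,0}$ by the same sum over graphs without leaves, including the isolated vertex $F_{g,0}$.

Graphs of type $(0,2)$ are chains. Define an operator on $V^\hol$ by $(Su)(z)=F_{0,2}\big((\B-\BR)(\cdot,z),u\big)$. It satisfies $S^M=0$, and
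\begin{equation}\label{w02}
\omega^\can_{0,2}(z,w)=\B(z,w)+F_{0,2}\big(\B(\cdot,z),(1-S)^{-1}\B(\cdot,w)\big).
\end{equation}
This is a Laurent series in $z$ with coefficients in $V_\B$. We call an $R$-linear functional $\gamma$ on $V_\B$ a \emph{generalised cycle}, and we write $\int_\gamma$ for its action on the last variable. By \eqref{plusplus}, the loop equations for $\omega_{0,2}$ imply that
\begin{equation}\label{inT}
\int_\gamma\omega^\can_{0,2}\in T\qquad\text{for every generalised cycle }\gamma.
\end{equation}

\section{Super topological recursion}\label{sec:STR}

The operator $\mc G$ and its inverse already appear in \cite[Section~6.2]{AKOO25}. They are set aside there because $\mc G^{-1}(O(z^s))$ may be singular, so that residues against $\B$ do not remove it. These singular forms all lie in $T$. We therefore construct the projection along $T$. Throughout this section $\B$ is normalised.

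\subsection{Regularised bidifferential and projection}

Using $V_\B=V^-\oplus\operatorname{Span}(\nu_a)$, define forms $\rho_a$ by
\[
\omega^\can_{0,2}(z,w)\equiv\sum_a\rho_a(z)\nu_a(w)\qquad\text{modulo $V^-$ in the variable $w$}.
\]
Then $\rho_a\in T$ by \eqref{inT}, and $\rho_a-\frac12\nu_a\in NV_\B$ by \eqref{w02}. The $r\times r$ matrix expressing the $\rho_a$ in terms of the $\nu_b$ modulo $V^-$ is thus invertible. Hence there are unique linear combinations $\tilde\nu_a$ of the $\rho_b$ with $\tilde\nu_a-\nu_a\in V^-$. Set
\begin{equation}\label{wreg}
\omega^\reg_{0,2}(z,w)=\omega^\can_{0,2}(z,w)-\sum_a\rho_a(z)\tilde\nu_a(w).
\end{equation}

\begin{proposition}\label{prop:proj}
We have $V=V^-\oplus T$. The projection onto $V^-$ along $T$ is
\[
(P\alpha)(w)=\big\langle\omega^\reg_{0,2}(\cdot,w),\alpha\big\rangle .
\]
\end{proposition}

\begin{proof}
From \eqref{pairing} and \eqref{BR} we obtain, on each disc,
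\begin{align*}
\langle\BR(\cdot,w),\alpha\rangle&=\tfrac12\eta_0f_0+\sum_{k<0}(\xi_kb_k+\eta_kf_k),\\
\langle\alpha,\BR(w,\cdot)\rangle&=\tfrac12\eta_0f_0+\sum_{k>0}(\xi_kb_k+\eta_kf_k).
\end{align*}
These add up to $\alpha(w)$. The pairing is antisymmetric, so adding a symmetric element of $V^{\otimes2}$ to $\BR$ does not change the sum. Therefore
\begin{equation}\label{reproduce}
\alpha(w)=\langle\omega^\can_{0,2}(\cdot,w),\alpha\rangle+\langle\alpha,\omega^\can_{0,2}(w,\cdot)\rangle .
\end{equation}
The second term lies in $T$ by \eqref{inT}. The first differs from $P\alpha$ by a combination of the $\tilde\nu_a\in T$. Hence $\alpha-P\alpha\in T$.

By construction, the coefficients of $\omega^\reg_{0,2}(z,w)$ as a series in $z$ lie in $V^-$, so $P\alpha\in V^-$. Finally, $V^-\cap T=0$ by Lemma~\ref{lem:lin}(2).
\end{proof}

Put $H=1-P$. It vanishes on $V^-$, so $H=H\mc H$, and it sends $\nu_a$ to $\tilde\nu_a$. A subscript $j$ will indicate action on the $j$-th variable.

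\subsection{Recursion formula}

For $2g-2+n>0$, let $\Rec_{g,n}(z;z_2,\dots,z_n)$ be the left-hand side of the equation \eqref{QLE} for $\omega_{g,n}$, with the two terms containing $\omega_{0,1}$ omitted. It involves only correlators of smaller level.

\begin{theorem}\label{thm:STR}
Take any super spectral curve with normalised $\B$, and any holomorphic family $\psi$. The super loop equations have exactly one solution with blobs $\psi$. It is given by
\begin{equation}\label{init}
\omega_{0,2}=\omega^\can_{0,2}+H^{\otimes2}\big(\psi_{0,2}+\B-\omega^\can_{0,2}\big)
\end{equation}
and, for $2g-2+n>0$, by
\begin{equation}\label{rec}
\begin{split}
\omega_{g,n}(z_{[n]})={}&H^{\otimes n}\psi_{g,n}\\
&+\sum_{j=1}^nH_1\cdots H_{j-1}\sum_{a=1}^r\Res_{z_a=0}\Big(\int^z\omega^\reg_{0,2}(\cdot,z_j)\Big)\,\mc G^{-1}\Rec_{g,n}(z;z_{[n]\setminus\{j\}}).
\end{split}
\end{equation}
Here the residue is taken in $z$ at the $a$-th puncture, $\mc G^{-1}$ is given by \eqref{Ginv}, and $\omega^\reg_{0,2}$ by \eqref{w02} and \eqref{wreg}. Moreover, every solution is the graph sum \eqref{graphsum} for exactly one $\beta$.
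\end{theorem}

\begin{proof}
A solution with blobs $\psi$ exists by Theorem~\ref{thm:graph} and Proposition~\ref{prop:blobs}. Let $\omega$ be any such solution. We use the telescoping identity
\begin{equation}\label{tele}
1=H^{\otimes n}+\sum_{j=1}^nH_1\cdots H_{j-1}P_j\qquad\text{on }V^{\otimes n}.
\end{equation}

The loop equations for $\omega_{0,2}$ are linear. Hence the symmetric bidifferential $\omega_{0,2}-\omega^\can_{0,2}\in V^{\otimes2}$ lies in $T$ in each variable, and it is fixed by $H^{\otimes2}$. Since $H^{\otimes2}(\omega_{0,2}-\B)=H^{\otimes2}\psi_{0,2}$, we obtain \eqref{init}.

Now let $2g-2+n>0$, and regard $\omega_{g,n}$ as a form in its $j$-th variable. Its invariant part is holomorphic. By \eqref{plusplus}, equation \eqref{QLE} becomes
\[
-\mc G(\omega_{g,n})_-+\Rec_{g,n}=O(z^s).
\]
In other words, $\omega_{g,n}-\mc G^{-1}\Rec_{g,n}\in T$. Proposition~\ref{prop:proj} gives $P_j\omega_{g,n}=P_j\mc G^{-1}\Rec_{g,n}$, which is the sum of residues in \eqref{rec}. We also have $H^{\otimes n}\omega_{g,n}=H^{\otimes n}\psi_{g,n}$. Thus \eqref{tele} yields \eqref{rec}, and uniqueness follows by induction on the level.

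The last statement follows from uniqueness and Proposition~\ref{prop:blobs}.
\end{proof}

\begin{remark}
The nilpotent parameters enter the kernel through the finite series $(1-S)^{-1}$, one $r\times r$ matrix inversion, and \eqref{Ginv}. These are computed once, independently of $(g,n)$ and of the blobs. If $R$ is reduced, then $\lambda=0$ and $F_{0,2}=0$, so $T=V^\hol$ and $\tilde\nu_a=\nu_a$. In that case $\omega^\reg_{0,2}$ is the regularised fundamental bidifferential $\B-\frac12\sum_a\nu_a\otimes\nu_a$.
\end{remark}

\section{Variational formula and dilaton equation}\label{sec:var}

In this section $\omega_{g,n}$ denotes the canonical solution, and generalised cycles are even. A \emph{deformation} is a super spectral curve $\omega_{0,1}+\varsigma\,\delta\omega_{0,1}$ over $R[\varsigma]/(\varsigma^2)$, with $\varsigma$ even and with $\Sigma$ and $\B$ unchanged. Odd directions are covered by adjoining an odd constant to $R$. A deformation of a simple curve need not be simple, so the generality of the previous sections is needed here.

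\begin{theorem}\label{thm:var}
If a deformation satisfies $\delta\omega_{0,1}=\int_\gamma\omega_{0,2}$ for a generalised cycle $\gamma$, then
\[
\delta\omega_{g,n}=\int_\gamma\omega_{g,n+1}
\]
for all $n\geq1$, and also for $n=0$ when $g\geq2$. If $\B$ is normalised, every deformation has exactly one such $\gamma$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:base} over $R[\varsigma]/(\varsigma^2)$. It shows that deformations correspond bijectively to shifts $v+\varsigma u$ with even $u\in V^\hol$, through
\[
\delta\omega_{0,1}(z)=(\iota u)(z)\coloneqq u(z)+F_{0,2}\big(\BR(\cdot,z),u\big).
\]
In particular, $\iota$ is injective on even forms. Put $\ell(\cdot,w)=(1-S)^{-1}\B(\cdot,w)$. Splitting the first argument of $F_{0,2}$ in \eqref{w02} as $\BR+(\B-\BR)$ and using $\B+S\ell=\ell$, we find $\omega_{0,2}(\cdot,w)=\iota\,\ell(\cdot,w)$. The hypothesis is therefore equivalent to
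\begin{equation}\label{ugamma}
u=\int_\gamma\ell=(1-S)^{-1}\sum_ie_i\,\gamma(\zeta_i).
\end{equation}
If $\B$ is normalised, the $\zeta_i$ form a basis of $V_\B$. Then \eqref{ugamma} has exactly one solution $\gamma$ for each $u$.

In \eqref{rules}, only the vertices depend on $v$, and $\delta F_{g',n'}=F_{g',n'+1}(\,\cdots,u)$. Hence, for $(g,n)\neq(0,1)$, the variation $\delta\omega_{g,n}$ is the sum over graphs of type $(g,n)$ with one marked vertex, which receives the extra argument $u$.

Now take a graph of type $(g,n+1)$, and follow its last leaf through vertices of type $(0,2)$ until a vertex of positive level is reached. Such a vertex exists because the total level is positive. Deleting the chain and marking that vertex gives a marked graph of type $(g,n)$. This is a bijection onto pairs formed by a marked graph and a chain length $m\geq0$, and it preserves automorphism groups. The chain inserts $S^m\B(\cdot,w)$ into the marked vertex. Summing over $m$, we see that $\omega_{g,n+1}(z_{[n]},w)$ is the same sum over marked graphs, with $\ell(\cdot,w)$ in place of $u$. Applying $\int_\gamma$ and using \eqref{ugamma} finishes the proof.
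\end{proof}

\begin{corollary}\label{cor:dilaton}
Suppose that $\omega_{0,1}=\int_\gamma\omega_{0,2}$; for normalised $\B$ there is exactly one such $\gamma$. Then, in the same range of $(g,n)$,
\[
\int_\gamma\omega_{g,n+1}=(2-2g-n)\,\omega_{g,n}.
\]
\end{corollary}

\begin{proof}
The vector fields $D_\pm$ preserve the total degree in $p$ and $q$. By (K1), replacing $v$ by $(1+\varsigma)v$ therefore multiplies $\omega_{0,1}$ by $1+\varsigma$, and $F_{g',n'}$ by $(1+\varsigma)^{2-2g'-n'}$. Levels add up, so $\delta\omega_{g,n}=(2-2g-n)\omega_{g,n}$. Now apply Theorem~\ref{thm:var}.
\end{proof}

\begin{remark}
For normalised $\B$, take $\alpha=\omega_{0,1}\in T$ in \eqref{reproduce}. The first term then lies in $T\cap V_\B$, which is spanned by the $\rho_a$. So on $V^-$ the dilaton cycle is $\sum_a\Res(\int\omega_{0,1})(\,\cdot\,)$, as in \cite{EO07}. It differs from this functional only on the zero modes.
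\end{remark}

\section{Super examples}\label{sec:ex}

We finish with two curves having $r=1$, $s=3$ and $\B=\BR$. The graphs in \eqref{rules} then have no edges, so for $(g,n)\ne(0,1)$
\[
\omega^\can_{g,n}=\delta_{g,0}\delta_{n,2}\BR+\nabla(z_1)\cdots\nabla(z_n)F_g(v).
\]
Up to terms of order at least four in $(p_1,q)$, we have $F_0=(p_1q_0q_2-\frac16p_1^3)/p_3$.

\subsection{Super Airy curve}

Let $\tau_0,\tau_1$ be odd and take $v=z^2[dz]+[d\theta](\tau_0+\frac12\tau_1z^2)$. Proposition~\ref{prop:base} gives $\omega_{0,1}=v+\frac12\tau_0\tau_1z^{-2}[dz]$, which is the super Airy curve of \cite[Section~7.1]{AKOO25}.

The blobs of $\omega^\can$ are multiples of $\del_{q_0}^nF_g(v)$. They vanish for $n\geq2$ because $q_0$ is odd, and for $n=1$ because $\int_{\overline{\mc M}_{g,2}}1=0$. So $\omega^\can$ is the solution considered there, and Theorem~\ref{thm:var} proves its variational formula for all $(g,n)$ in the stated range.

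We can also evaluate the correlators in every genus. The formula $\int_{\overline{\mc M}_{g,1}}\psi^{3g-2}=1/(24^gg!)$, with the string and dilaton equations, gives for $g\geq1$
\[
\omega_{g,1}=\frac{(6g-3)!!}{12^g\,g!\,z^{6g}}\Big(-z^2[dz]+[d\theta]\big((6g-1)\tau_0-\tfrac12\tau_1z^2\big)+\frac{36g^2-1}{2z^2}\,\tau_0\tau_1[dz]\Big).
\]
At $g=1$, all four coefficients agree with those printed in \cite{AKOO25} up to a common factor $2$. Our normalisation is the one forced by \eqref{QLE}: for $\tau_0=\tau_1=0$ it requires $2z^3b=-\frac12+O(z^3)$, so $\omega_{1,1}=-[dz]/(4z^4)$.

\begin{remark}\label{rem:fail}
The variational formula fails for the solutions with vanishing blobs. At $p(z)=z^3$, formula \eqref{defF} gives $F_1=\frac14q_2q_4+\frac54q_6q_0$. Deform $\omega_{0,1}=z^2[dz]$ by $\delta\omega_{0,1}=[d\theta]z^6\tau$ with $\tau$ odd. The undeformed canonical solution has no blobs, but by Theorem~\ref{thm:var} the holomorphic part of $\int_\gamma\omega_{1,2}$ is $-\frac58[d\theta]\tau$. Hence $\int_\gamma\omega_{1,2}$ cannot be the variation of $\omega_{1,1}$ in a family with $\psi_{1,1}=0$.
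\end{remark}

\subsection{A non-simple curve}

Let $\kappa$ be a product of two odd parameters and take $\omega_{0,1}=v=(z^2+\frac\kappa2)[dz]$. This is the type of curve singled out in \cite[Section~6.2]{AKOO25} as violating simplicity. From $F_0$ we read off
\[
\omega^\can_{0,2}=\BR-\frac\kappa2\frac{[dz_1][dz_2]}{z_1^2z_2^2}+\frac\kappa4[d\theta_1][d\theta_2]\Big(\frac1{z_2^2}-\frac1{z_1^2}\Big),
\qquad \tilde\nu=[d\theta]\Big(1-\frac\kappa{2z^2}\Big).
\]
Hence $\Rec_{1,1}=[d\theta]^3\theta(-\frac12+\kappa z^{-2})$. With vanishing blobs, one application of \eqref{rec} gives
\[
\omega_{1,1}=[dz]\Big(-\frac1{4z^4}+\frac{5\kappa}{8z^6}\Big).
\]
This agrees with $\nabla F_1(v)$, computed from $2\mc F_1=-\frac1{12}\log p_3+\frac14p_1p_5p_3^{-2}+O(p_1^2)$.

\begin{thebibliography}{BCHORS20}

\bibitem[AKOO25]{AKOO25} N.~Aghaei, R.~Kramer, N.~Orantin and K.~Osuga, \emph{Superconformal topological recursion}, arXiv:2511.17320.

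\bibitem[AP97]{AP97} G.~Akemann and J.~Plefka, \emph{The chiral supereigenvalue model}, Mod. Phys. Lett. A 12 (1997), arXiv:hep-th/9705114.

\bibitem[BB93]{BB93} K.~Becker and M.~Becker, \emph{Non-perturbative solution of the super-Virasoro constraints}, Mod. Phys. Lett. A 8 (1993), arXiv:hep-th/9301017.

\bibitem[BDY16]{BDY16} M.~Bertola, B.~Dubrovin and D.~Yang, \emph{Correlation functions of the KdV hierarchy and applications to intersection numbers over $\overline{\mc M}_{g,n}$}, Physica D 327 (2016).

\bibitem[BBD26]{BBD26} G.~Borot, V.~Bouchard and S.~S.~Datta, \emph{Partial Airy ideals and coloured blobbed topological recursion}, arXiv:2610.33232.

\bibitem[BS17]{BS17} G.~Borot and S.~Shadrin, \emph{Blobbed topological recursion: properties and applications}, Math. Proc. Cambridge Philos. Soc. 162 (2017), arXiv:1502.00981.

\bibitem[BCHORS20]{BCHORS20} V.~Bouchard, P.~Ciosmak, L.~Hadasz, K.~Osuga, B.~Ruba and P.~Su{\l}kowski, \emph{Super quantum Airy structures}, Comm. Math. Phys. 380 (2020), arXiv:1907.08913.

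\bibitem[BO18]{BO18} V.~Bouchard and K.~Osuga, \emph{Supereigenvalue models and topological recursion}, JHEP 04 (2018) 138, arXiv:1802.03536.

\bibitem[BO21]{BO21} V.~Bouchard and K.~Osuga, \emph{$\mc N=1$ super topological recursion}, Lett. Math. Phys. 111 (2021), arXiv:2007.13186.

\bibitem[CN19]{CN19} L.~Chekhov and P.~Norbury, \emph{Topological recursion with hard edges}, Internat. J. Math. 30 (2019).

\bibitem[CGG25]{CGG25} N.~K.~Chidambaram, E.~Garcia-Failde and A.~Giacchetto, \emph{Relations on $\overline{\mc M}_{g,n}$ and the negative $r$-spin Witten class}, Invent. Math. 241 (2025).

\bibitem[DVV91]{DVV91} R.~Dijkgraaf, H.~Verlinde and E.~Verlinde, \emph{Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity}, Nuclear Phys. B 348 (1991).

\bibitem[DYZ21]{DYZ21} B.~Dubrovin, D.~Yang and D.~Zagier, \emph{On tau-functions for the KdV hierarchy}, Selecta Math. 27 (2021), arXiv:1812.08488.

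\bibitem[DOSS14]{DOSS14} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin and L.~Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. 328 (2014).

\bibitem[Eyn14]{Eyn14} B.~Eynard, \emph{Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, Commun. Number Theory Phys. 8 (2014).

\bibitem[EO07]{EO07} B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).

\bibitem[GN92]{GN92} D.~Gross and M.~Newman, \emph{Unitary and Hermitian matrices in an external field II}, Nuclear Phys. B 380 (1992).

\bibitem[HH26]{HH26} L.~Hadasz and M.~Hontarenko, \emph{Super quantum Airy structures and matrix models: a supercurrent approach}, arXiv:2608.12247.

\bibitem[Kon92]{Kon92} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992).

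\bibitem[KO10]{KO10} I.~Kostov and N.~Orantin, \emph{CFT and topological recursion}, JHEP 11 (2010) 056.

\bibitem[McA93]{McA93} I.~N.~McArthur, \emph{The partition function for the supersymmetric eigenvalue model}, Mod. Phys. Lett. A 8 (1993).

\bibitem[Nor23]{Nor23} P.~Norbury, \emph{A new cohomology class on the moduli space of curves}, Geom. Topol. 27 (2023).

\end{thebibliography}

\end{document}
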